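\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PCTL}{\mathsf{PCTL}}
\newcommand{\PS}{\mathsf{PCTL}^{*}}
\newcommand{\PSM}{\mathsf{PCTL}^{*-}}
\newcommand{\PSX}{\mathsf{PCTL}^{*}_{\backslash\mathsf{X}}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\val}{\mathit{val}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BSP}{\sim_{\mathsf{P}}}
\newcommand{\BSV}{\sim_{\mathsf{v}}}
\newcommand{\WBSV}{\approx_{\mathsf{v}}}

\title{One-Step Bisimulations for $\PS$ on Probabilistic Automata\\ and the Exact Limit of Their Decidability}
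\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Zhang, Godskesen and Nielson characterized $\PS$ equivalence on probabilistic automata as the limit of a sequence of bisimulations that quantify over schedulers and over sets of paths of growing length. They left decision algorithms for future work. We replace the sequence by one bisimulation whose transfer condition looks a single step ahead, and we give a weak variant for $\PS$ without the next operator. We then determine how many transitions per state make these equivalences undecidable. With at most two, $\PS$ equivalence coincides with probabilistic bisimilarity and is decidable in polynomial time. With three it is $\Pi^0_1$-complete, even for automata with a fixed set of states. Without the next operator, the same jump occurs between one and two transitions. In particular, the depth at which the sequence of bisimulations becomes stationary has no computable bound.
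\end{abstract}

\section{Introduction}

Probabilistic automata (PAs)~\cite{SL95} combine non-deterministic and probabilistic choice, and their properties are commonly stated in $\PCTL$ or $\PS$~\cite{BdA95,BK08}. To shrink a PA before model checking, one merges states that the logic cannot tell apart. Probabilistic bisimilarity is a safe criterion for merging, and it can be computed in polynomial time~\cite{CS02}. However, it separates some logically equivalent states, and Segala~\cite{Segala} asked for a relation that matches the logic exactly.

Song, Zhang, Godskesen and Nielson~\cite{SZGN} gave such a relation for $\PS$. It is the intersection of a chain $\sim_1\supseteq\sim_2\supseteq\cdots$, in which $\sim_i$ compares the probabilities that schedulers can give to sets of paths of length $i$. On a finite PA the chain becomes stationary. Their theorem leaves two questions unanswered. Can the comparison of whole paths be replaced by a condition on single transitions, as in an ordinary bisimulation? Can the relation, and hence the smallest quotient, be computed?

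The introductory example of~\cite{SZGN} suggests how to approach both. A state $s$ can move to three absorbing states according to $(0.3,0.3,0.4)$ or $(0.5,0.4,0.1)$. A state $r$ has the additional choice $(0.4,0.3,0.3)$. A path formula assigns to each successor a \emph{value}, the maximal probability of fulfilling what remains of the formula. At an absorbing state this value is $0$ or $1$, and for such values the additional choice never helps. For the values $(1,0,0.6)$ it would help, since it yields $0.58$ against $0.54$ and $0.56$. Equivalence of $s$ and $r$ thus depends on which values their successors can take.

We make these sets of values part of the bisimulation, and we show that they can hold the computations of a counter machine in their digits. Call the largest number of transitions of a state the \emph{degree} of a PA. The contributions are the following.
\begin{itemize}
\item \emph{Value bisimulation}, which is defined without paths, schedulers or a depth index, characterizes $\PS$ equivalence. It also preserves the optimal probabilities of all Borel properties (Theorem~\ref{thm:strong}). A weak variant characterizes $\PS$ without the next operator (Theorem~\ref{thm:weak}).
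\item Probabilistic bisimilarity is complete for $\PS$ on PAs of degree at most two, and on PAs in which no single trace has positive probability (Theorem~\ref{thm:complete}).
\item $\PS$ equivalence is undecidable on PAs of degree three. Without the next operator, it is undecidable on PAs of degree two (Theorem~\ref{thm:main}). This is our main result, and both degrees are optimal (Corollary~\ref{cor:dichotomy}).
\item The chain $(\sim_i)$ cannot be cut off at a computable depth, nor at any depth that depends only on the number of states. The preorders induced by the safe fragments are undecidable too (Corollary~\ref{cor:depth}).
\end{itemize}

\paragraph{Organization of the paper.}
Sections~\ref{sec:pre} and~\ref{sec:pa} fix notation, the model and the logics. Sections~\ref{sec:strong} and~\ref{sec:weak} prove the strong and the weak characterization. Section~\ref{sec:undec} contains the undecidability proof, and Section~\ref{sec:countable} treats countable state spaces. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conc} concludes.

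\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions.}
For a distribution $\mu$ on a set $S$ and a bounded vector $x\in\mathbb{R}^S$ we write $\mu(x)=\sum_t\mu(t)x_t$. The Dirac distribution at $t$ is $\D_t$.

\paragraph{Equivalence relations.}
Let $\R$ be an equivalence on $S$. The class of $s$ is $[s]$, and a union of classes is called \emph{$\R$ closed}. A vector indexed by $S/\R$ is also read as a vector indexed by $S$ that is constant on classes.

\section{Probabilistic automata, $\PS$ and bisimulations}\label{sec:pa}

\subsection{Probabilistic automata}

A PA is a tuple $\PA=(S,\to,\mathit{AP},L)$ with a labeling $L:S\to2^{\mathit{AP}}$, in which every state $s$ has finitely many transitions $s\to\mu$, and at least one. Each $\mu$ is a distribution on $S$. The set $S$ is finite, except in Section~\ref{sec:countable}. In decision problems all probabilities are rational. A state $t$ is \emph{absorbing} if its only transition is $t\to\D_t$. We put
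\[
T_s(x)=\max_{s\to\mu}\mu(x).
\]

A scheduler $\sigma$ maps each finite path to a distribution over the transitions of its last state. With a start state $s$ it induces a measure $\Prob_{\sigma,s}$ on $S^\omega$.

An \emph{$\R$-event} is a Borel subset of $(S/\R)^\omega$, which we identify with its preimage in $S^\omega$. It has \emph{depth} $n$ if membership depends only on the positions $0,\dots,n$, and it is \emph{bounded} if it has some depth. A \emph{cone} consists of all sequences with a given finite prefix. The \emph{value} of an event $A$ at $s$ is $\val_s(A)=\sup_\sigma\Prob_{\sigma,s}(A)$. A scheduler may continue differently after different successors, so
\begin{equation}\label{eq:bellman}
\val_s(A)=T_s(x),\qquad\text{where } x_t=\val_t(\{\pi\mid [s]\,\pi\in A\}).
\end{equation}

\subsection{$\PS$ and its sub logics}

State formulas and path formulas are given by
\[
\varphi::=p\mid\varphi\wedge\varphi\mid\neg\varphi\mid\mathcal{P}_{\bowtie q}(\psi),
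\qquad
\psi::=\varphi\mid\psi\wedge\psi\mid\neg\psi\mid\X\psi\mid\psi\U\psi,
\]
with $p\in\mathit{AP}$, ${\bowtie}\in\{<,\le,\ge,>\}$ and $q\in[0,1]$. Path formulas are read as in LTL. A state satisfies $\mathcal{P}_{\bowtie q}(\psi)$ if the probability of $\psi$ is $\bowtie q$ under every scheduler.

As in~\cite{SZGN}, $\PSM$ is the fragment without $\U$, and $\PSX$ is the fragment without $\X$. In $\PSM_i$, the operator $\X$ is nested at most $i$ deep in each path formula. The path formulas of $\PCTL$ are $\X\varphi$, $\varphi\U\varphi$ and the step-bounded until. We write $\sim_{\mathcal L}$ for equivalence in a logic $\mathcal L$. We write $\sim_i$ for equivalence in $\PSM_i$, which is the relation that the strong $i$-depth bisimulation of~\cite{SZGN} characterizes.

We use two standard facts about finite PAs.
\begin{itemize}
\item[(F1)] The supremum and the infimum, over all schedulers, of the probability of a path formula are attained. They are rational and computable if the PA is rational~\cite[Section~10.6]{BK08}. Hence $\val_s(\psi)$ and $\val_s(\neg\psi)$ determine whether $s\models\mathcal{P}_{\bowtie q}(\psi)$.
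\item[(F2)] If $\mathcal L$ has the Boolean connectives, every $\sim_{\mathcal L}$ closed set $C$ is defined by a formula $\varphi_C$ of $\mathcal L$. One combines formulas that separate the finitely many pairs of classes.
\end{itemize}

\subsection{Strong probabilistic bisimulation}

An equivalence $\R$ is a \emph{strong probabilistic bisimulation}~\cite{SL95} if related states $s,r$ have the same label, and each transition of $s$ agrees on all classes with a convex combination of transitions of $r$. The largest one is denoted by $\BSP$.

The next lemma is the relational form of the equality between a priori and a posteriori metrics in~\cite{dAMRS08}.

\begin{lem}\label{lem:convex}
An equivalence $\R$ is a strong probabilistic bisimulation iff $s\mathrel\R r$ implies $L(s)=L(r)$ and $T_s(x)=T_r(x)$ for all $x\in[0,1]^{S/\R}$.
\end{lem}
\begin{proof}
Project the transitions of $s$ and of $r$ to $S/\R$. The definition asks that the two sets have the same convex hull. This holds iff their support functions $T_s$ and $T_r$ are equal. Since $T_s(\alpha x+\beta\mathbf 1)=\alpha T_s(x)+\beta$ for $\alpha\ge0$, and likewise for $r$, it suffices to compare them on the unit cube.
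\end{proof}

\section{A one-step strong bisimulation}\label{sec:strong}

\subsection{Value bisimulation}

We weaken the test of Lemma~\ref{lem:convex} by restricting each coordinate of $x$ to a set of admissible values. In return, the result of the test must again be admissible.

\begin{defi}\label{def:value}
An equivalence $\R$ is a \emph{value bisimulation} if there are sets $\{0,1\}\subseteq W_C\subseteq[0,1]$, for $C\in S/\R$, with the following property. For every class $C$ and all $s,r\in C$ we have $L(s)=L(r)$ and
\[
T_s(x)=T_r(x)\in W_C\qquad\text{for all }x\in\prod_{D\in S/\R}W_D .
\]
We write $s\BSV r$ if some value bisimulation relates $s$ and $r$.
\end{defi}

The choice $W_C=[0,1]$ gives back strong probabilistic bisimulation. For the example in the introduction, take $W_C=\{0,1\}$ at the absorbing states and $W_{\{s,r\}}=[0,1]$.

\begin{lem}\label{lem:sound}
Let $\R$ be a value bisimulation with sets $W_C$, and let $s,r\in C$. Then $\val_s(A)=\val_r(A)$ for every $\R$-event $A$. If $A$ is bounded, this value lies in $W_C$.
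\end{lem}
\begin{proof}
For bounded events we use induction on the depth. At depth $0$ the value is $0$ or $1$ and depends only on $C$. If $A$ has depth $n+1$, then $\{\pi\mid C\pi\in A\}$ has depth $n$. So the vector $x$ in~\eqref{eq:bellman} is the same for $s$ and $r$, is constant on classes, and lies in $\prod_DW_D$. Definition~\ref{def:value} gives the claim.

Next let $F$ be topologically closed, and let $A_n$ consist of the sequences that agree with some member of $F$ up to position $n$. The bounded events $A_n$ decrease to $F$. We claim that
\begin{equation}\label{eq:closed}
\val_s(F)=\inf_n\val_s(A_n).
\end{equation}
Let $q$ be the infimum; clearly $\val_s(F)\le q$. The schedulers form a compact space, namely a countable product of simplices, and $\sigma\mapsto\Prob_{\sigma,s}(A_n)$ is continuous. Hence the sets $\{\sigma\mid\Prob_{\sigma,s}(A_n)\ge q\}$ are non-empty, compact and decreasing. A scheduler in their intersection gives $F$ probability at least $q$. This proves~\eqref{eq:closed}, and so $\val_s(F)=\val_r(F)$.

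Finally, a Borel probability measure on a metric space is inner regular with respect to closed sets. Exchanging two suprema gives $\val_s(A)=\sup\{\val_s(F)\mid F\subseteq A\text{ closed}\}$ for every $\R$-event $A$, and the same holds for $r$.
\end{proof}

\begin{lem}\label{lem:converse}
Let $\R$ be an equivalence whose related states have equal labels and equal values for all bounded $\R$-events. Then $\R$ is a value bisimulation with the sets
\[
W_{[s]}=\{\val_s(A)\mid A\text{ a bounded $\R$-event}\}.
\]
\end{lem}
\begin{proof}
The empty and the full event give $0,1\in W_{[s]}$. Let $x\in\prod_DW_D$, and choose for each class $D$ a bounded event $A_D$ whose value at the states of $D$ is $x_D$. Let $A$ contain $C_0C_1C_2\cdots$ iff $C_1C_2\cdots\in A_{C_1}$. This event is bounded, and~\eqref{eq:bellman} gives $\val_s(A)=T_s(x)$ for every $s$. So $T_s(x)$ depends only on $[s]$ and lies in $W_{[s]}$.
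\end{proof}

\begin{thm}\label{thm:strong}
We have ${\BSV}={\sim_{\PS}}={\sim_{\PSM}}$. This relation is the largest value bisimulation, and related states have equal values for all $\BSV$-events.
\end{thm}
\begin{proof}
Let $\R$ be a value bisimulation. We show by induction that every state formula defines an $\R$ closed set. Only $\mathcal{P}_{\bowtie q}(\psi)$ needs an argument. By the induction hypothesis for the state subformulas of $\psi$, both $\psi$ and $\neg\psi$ are $\R$-events, so Lemma~\ref{lem:sound} and (F1) apply. Thus ${\BSV}\subseteq{\sim_{\PS}}\subseteq{\sim_{\PSM}}$.

Now let $\R={\sim_{\PSM}}$. A bounded $\R$-event is a finite union of cones $C_0\cdots C_n$. By (F2) it is expressed by a disjunction $\psi$ of formulas $\bigwedge_i\X^i\varphi_{C_i}$. Related states satisfy the same formulas $\mathcal{P}_{\le q}(\psi)$, so they give $\psi$ the same value. By Lemma~\ref{lem:converse}, $\R$ is a value bisimulation. The last assertion follows from Lemma~\ref{lem:sound}.
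\end{proof}

The \emph{value set} of a state $t$ is $V_t=\{\val_t(A)\mid A\subseteq S^\omega\text{ bounded}\}$. Lemmas~\ref{lem:sound} and~\ref{lem:converse}, applied to the identity relation, describe these sets.

\begin{cor}\label{cor:least}
$(V_t)_{t\in S}$ is the least family of sets that contain $0$ and $1$ and satisfy $T_t(x)\in V_t$ for all $t$ and all $x\in\prod_uV_u$.
\end{cor}

\subsection{When probabilistic bisimulation is complete}

\begin{thm}\label{thm:complete}\hfill
\begin{enumerate}
\item On PAs of degree at most two, ${\BSP}={\sim_{\PS}}={\sim_{\PCTL}}$.
\item If every infinite sequence of labels has probability zero, from every state and under every scheduler, then ${\BSP}={\sim_{\PS}}$.
\end{enumerate}
\end{thm}
\begin{proof}
We always have ${\BSP}\subseteq{\BSV}={\sim_{\PS}}\subseteq{\sim_{\PCTL}}$.

(1) Let $\R={\sim_{\PCTL}}$ and $s\mathrel\R r$. Let $\mu_1,\mu_2$ be the transitions of $s$ and $\nu_1,\nu_2$ those of $r$, repeating a transition if there is only one. For each $\R$ closed set $Y$, the states agree on the largest and the smallest probability of $\X\varphi_Y$. So $\{\mu_1(Y),\mu_2(Y)\}=\{\nu_1(Y),\nu_2(Y)\}$ as multisets.

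Hence $\mu_1+\mu_2=\nu_1+\nu_2$ on classes, and the differences $e=\mu_1-\mu_2$ and $e'=\nu_1-\nu_2$ satisfy $e(Y)^2=e'(Y)^2$. Taking $Y=C$, $Y=D$ and $Y=C\cup D$ gives $e(C)e(D)=e'(C)e'(D)$ for all classes $C,D$. Therefore $e=e'$ or $e=-e'$ on $S/\R$. So $s$ and $r$ have the same transitions on classes, and $\R\subseteq{\BSP}$.

(2) Let $\R={\BSV}$, with the sets $W_C$ of Lemma~\ref{lem:converse}. Fix a state $s$ and $\varepsilon>0$. Each $\pi\in(S/\R)^\omega$ has $\val_s(\{\pi\})=0$, so by~\eqref{eq:closed} it lies in a cone of value less than $\varepsilon$. By compactness, finitely many such cones cover $(S/\R)^\omega$. Add them one at a time to the empty event. As $\val_s$ is monotone and subadditive, the value rises from $0$ to $1$ in steps smaller than $\varepsilon$.

Thus every $W_C$ is dense in $[0,1]$. By continuity, related states $s,r$ satisfy $T_s=T_r$ on the whole cube, and Lemma~\ref{lem:convex} applies.
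\end{proof}

\section{Weak bisimulations}\label{sec:weak}

For $\PSX$, a step consists of leaving the current class. Let $\R$ be an equivalence. The \emph{exit distribution} of a scheduler from $s$ is the law of the first state outside $[s]$. It takes a special value $\bot$ on the paths that stay in $[s]$ forever.

The PA $\PA_\R$ has the states $S\cup\{\bot\}$, where $\bot$ is absorbing and carries a fresh label. The transitions of $s\in S$ are the exit distributions of the memoryless deterministic schedulers.

\begin{defi}
An equivalence $\R$ is a \emph{weak value bisimulation} if $\R\cup\{(\bot,\bot)\}$ is a value bisimulation of $\PA_\R$. We write $s\WBSV r$ if some weak value bisimulation relates $s$ and $r$.
\end{defi}

To \emph{contract} a path, delete every state that lies in the same class as its predecessor, and append $\bot^\omega$ if the result is finite.

\begin{lem}\label{lem:contract}
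The laws of the contracted path from $s$ under the schedulers of $\PA$ are exactly the laws of the path from $s$ under the schedulers of $\PA_\R$.
\end{lem}
\begin{proof}
We first show that every exit distribution from a state $t$ is a convex combination of transitions of $t$ in $\PA_\R$. Let $x\in\mathbb{R}^{S\cup\{\bot\}}$. Make each state $u\notin[t]$ absorbing with reward $x_u$, and give reward $x_\bot$ to the states of $[t]$. The expectation of $x$ under an exit distribution is then the expected long-run average reward. In a finite Markov decision process this is maximized by a memoryless deterministic scheduler~\cite[Chapter~9]{Put94}. Since $x$ is arbitrary, the claim follows by separation.

Fix a scheduler of $\PA$ and condition on a contracted prefix that ends in $t$. The next state of the contraction is distributed as a mixture of exit distributions from $t$, hence as a convex combination of transitions of $\PA_\R$. These combinations define the required scheduler of $\PA_\R$.

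Conversely, a scheduler of $\PA_\R$ is imitated by drawing a memoryless scheduler each time a class is entered. Conditioning these draws on the observed history gives an ordinary scheduler of $\PA$ with the same law.
\end{proof}

Suppose that each class $C$ is defined by a formula $\varphi_C$ without $\X$. For a sequence of classes in which neighbors differ, put
\begin{equation}\label{eq:chi}
\chi(C)=\varphi_C,\qquad
\chi(C\bot)=\neg(\top\U\neg\varphi_C),\qquad
\chi(C_0C_1\cdots)=\varphi_{C_0}\wedge\bigl(\varphi_{C_0}\U\chi(C_1\cdots)\bigr).
\end{equation}
Then $\chi(C_0\cdots C_n)$ says that the contraction begins with $C_0\cdots C_n$, and $\chi(C_0\cdots C_n\bot)$ says that it equals $C_0\cdots C_n\bot^\omega$.

\begin{thm}\label{thm:weak}
We have ${\WBSV}={\sim_{\PSX}}$.
\end{thm}
\begin{proof}
Let $\R$ be a weak value bisimulation. We repeat the induction of Theorem~\ref{thm:strong}. A path formula without $\X$ is invariant under stuttering. If its state subformulas are $\R$ closed, it is therefore a Borel event in the class sequence of the contracted path. Lemma~\ref{lem:contract}, together with Lemma~\ref{lem:sound} for $\PA_\R$, shows that related states give it the same value.

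Conversely, let $\R={\sim_{\PSX}}$. Up to a null set, every bounded event of $\PA_\R$ over the classes is a finite union of cones described by~\eqref{eq:chi}. By Lemma~\ref{lem:contract}, related states give these events equal values. Now apply Lemma~\ref{lem:converse} to $\PA_\R$.
\end{proof}

\begin{exa}
The state $\bot$ is needed. Let $t$ be absorbing and the only state labeled $p$. Let $L(s)=L(r)$, with transitions $s\to\D_s$, $s\to\D_t$ and $r\to\D_t$. Then $\mathcal{P}_{\ge1}(\top\U p)$ holds at $r$ and fails at $s$.

The weak bisimulation of~\cite[Section~5.3]{SZGN}, read as stated there, relates $s$ and $r$. It compares only the maximal probabilities of unions of stuttering cones, and each such union that contains $s^\omega$ or some $s^kt^\omega$ also contains $rt^\omega$. Our results on $\PSX$ concern the logical equivalence and do not use that definition.
\end{exa}

\section{Undecidability}\label{sec:undec}

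\begin{thm}\label{thm:main}
There are a $\Sigma^0_1$-complete set $H\subseteq\mathbb N$ and computable families of rational PAs $\PA_c$ and $\PA'_c$, for $c\in\mathbb N$, each with two distinguished states $s$ and $r$, such that the following hold.
\begin{enumerate}
\item The states, the labels and the supports of the transitions do not depend on $c$. In $\PA_c$ the states $s$ and $r$ have three transitions, and all other states have at most two. The degree of $\PA'_c$ is two.
\item If $c\notin H$, then $s\sim_{\PS}r$ in $\PA_c$ and $s\sim_{\PSX}r$ in $\PA'_c$.
\item If $c\in H$, then in both PAs some formula $\mathcal{P}_{\le q}(\psi)$ holds at $s$ and fails at $r$, where $\psi$ is built from atomic propositions by $\wedge$, $\vee$ and $\U$.
\end{enumerate}
\end{thm}

A $\PS$ formula chooses the values of different successors independently. We therefore cannot keep the registers of a machine in the values of several states and update them together. Instead, the whole history of one counter is written into the digits of a single value. Two such values are then compared by one approximate equation, which is what three transitions can test.

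\subsection{Realizable sets}

Call a finite rational PA \emph{plain} if it satisfies three conditions: its degree is at most two; each state $t$ is labeled by a private proposition $\mathit{at}_t$ only; and no state other than an absorbing one occurs in the support of its own transitions.

It is convenient to work with minimal probabilities, so put $M_t=1-V_t$. By Corollary~\ref{cor:least}, $(M_t)$ is the least family of sets that contain $0$ and $1$ and satisfy
\begin{equation}\label{eq:min}
\min_{t\to\mu}\mu(x)\in M_t\qquad\text{for all }x\in\prod_uM_u .
\end{equation}
A set is \emph{realizable} if it equals $M_t$ for a state $t$ of a plain PA. Since $M_t$ depends only on the states reachable from $t$, plain PAs can be placed side by side and extended by new states.

\begin{lem}\label{lem:real}
Let $\lambda\in(0,1)$ be rational. The following sets are realizable:
\begin{enumerate}
\item every finite set of rationals in $[0,1]$ that contains $0$ and $1$;
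\item the set $E_\lambda=\{0\}\cup\{\lambda^n\mid n\ge0\}$;
\item for each set $F$ as in (1), the least set that contains $0$ and $1$ and is closed under the maps $x\mapsto\lambda x+(1-\lambda)f$ with $f\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
An absorbing state $o$ has $M_o=\{0,1\}$. A state whose only transition is $\D_u$ has the set $M_u$; we call it a \emph{copy} of $u$. A state with transitions $\D_u$ and $\D_{u'}$ has the set $M_u\cup M_{u'}$, because both sets contain $1$.

Let $t$ have the transitions $\D_u$ and $\lambda\D_u+(1-\lambda)\D_o$, where $u\ne o$. The minimum in~\eqref{eq:min} is $\lambda x_u$ if $x_o=0$, and it is $x_u$ if $x_o=1$. So $M_t=M_u\cup\lambda M_u$. If $u$ is absorbing we obtain $\{0,\lambda,1\}$, and unions then give (1). If $u$ is a copy of $t$, the least solution is $E_\lambda$, which gives (2).

For (3), give $t$ the single transition $\lambda\D_u+(1-\lambda)\D_{u'}$, where $u$ is a copy of $t$ and $M_{u'}=F$.
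\end{proof}

\subsection{A counter in the digits of a value}

We encode the operations on a counter by four \emph{letters}:
\[
2\ \text{(increment)},\qquad 3\ \text{(idle)},\qquad 4\ \text{(decrement)},\qquad 5\ \text{(zero test)}.
\]
Their effects are $\Delta_2=1$, $\Delta_4=-1$ and $\Delta_3=\Delta_5=0$. A counter holds an integer $c\ge-1$. The letter $a$ is \emph{enabled} at $c$ if $c\ge0$ and, in case $a=5$, also $c=0$. A decrement at zero thus leads to $-1$, where no letter is enabled.

Fix an integer $B\ge100$. The next lemma provides a set whose well-formed members spell, in base $B^2$, the sequences of letters that a counter can execute.

\begin{lem}\label{lem:counter}
There is a realizable set $M$ such that the sets
\[
Z_c=\{\min(B^{c+1}x,\,6)\mid x\in M\}\qquad(c\ge-1)
\]
have the following properties.
\begin{enumerate}
\item $0\in Z_c$. If $a$ is enabled at $c$ and $z\in Z_{c+\Delta_a}$, then $a+z/B^2\in Z_c$.
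\item Every member of $Z_c$ either has the form $a+z/B^2$ described in (1), or lies within $6/B$ of one of the numbers $0$, $1$, $6$.
\item $B^{c+1}M$ does not meet the interval $[6,B-6)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\lambda_a=B^{\Delta_a-2}$ and $\theta=6/B^3$. Let $Y_5=\{0,1\}$, and let $Y_a=E_{1/B}$ for $a\ne5$. By Lemma~\ref{lem:real} there are states $w_a$ with $M_{w_a}=Y_a$. Add a further absorbing state $o$ and states $t_2,\dots,t_5$. Add also a state $u$ at the root of a binary tree of Dirac transitions with leaves $t_2,\dots,t_5$, so that $M_u=\bigcup_aM_{t_a}$. The two transitions of $t_a$ are
\[
\tfrac aB\,\D_{w_a}+\lambda_a\D_u+\bigl(1-\tfrac aB-\lambda_a\bigr)\D_o
\qquad\text{and}\qquad
\bigl(\tfrac aB+\theta\bigr)\D_{w_a}+\bigl(1-\tfrac aB-\theta\bigr)\D_o .
\]
This PA is plain. Let $M=M_u$.

Both transitions give $o$ probability at least $1-6/B$. So the choice $x_o=1$ in~\eqref{eq:min} produces only numbers in $[1-6/B,1]$. The choice $x_o=0$ produces exactly the numbers
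\begin{equation}\label{eq:trunc}
x=\frac{ay}{B}+\min(\lambda_ax',\,\theta y),\qquad y\in Y_a,\quad x'\in M .
\end{equation}
Every member of $M$, including $0$ and $1$, is of one of these two kinds. For $y=B^{-c}$, equation~\eqref{eq:trunc} reads
\begin{equation}\label{eq:ontime}
B^{c+1}x=a+B^{-2}\min\bigl(B^{c+\Delta_a+1}x',\,6\bigr).
\end{equation}
The right side is less than $6$. Moreover, $B^{-c}\in Y_a$ iff $a$ is enabled at $c$. As $0\in M$, this proves (1).

For (2) and (3), let $x\in M$. Suppose first that $x\ge1-6/B$. Then $B^{c+1}x$ lies in $[1-6/B,1]$ if $c=-1$, and it is at least $B-6$ if $c\ge0$.

Otherwise $x$ has the form~\eqref{eq:trunc}, so $B^{c+1}x$ lies between $aB^cy$ and $(a+6/B^2)B^cy$. The number $B^cy$ is zero or an integer power of $B$, which leaves three cases.
\begin{itemize}
\item If $B^cy\le1/B$, then $B^{c+1}x\le6/B$.
\item If $B^cy\ge B$, then $B^{c+1}x\ge2B$.
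\item If $B^cy=1$, then $a$ is enabled at $c$ and~\eqref{eq:ontime} holds.
\end{itemize}
In every case (2) and (3) are satisfied.
\end{proof}

Intuitively, the factors $\lambda_a$ fix the earliest position at which the next letter may be written. The counter is the distance from that position to the one actually used, and the letter $5$ allows no delay. The minimum in~\eqref{eq:trunc} erases the rest of the number when a letter is omitted, so the counter cannot lose or gain units unnoticed.

\subsection{Counter machines as linear inequalities}

A \emph{machine} has control states $1,\dots,N$ and finitely many instructions $(m,a,b,m')$, where $a$ and $b$ are letters. Such an instruction leads from the configuration $(m,c,d)$ to $(m',c+\Delta_a,d+\Delta_b)$, provided that $a$ is enabled at $c$ and $b$ is enabled at $d$. A configuration \emph{halts} if it leads, in zero or more steps, to one with control state $N$.

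There is a two-counter machine in the usual sense whose halting problem for the inputs $(c,0)$ is $\Sigma^0_1$-complete~\cite[Chapter~14]{Min67}. Write each of its conditional decrements as two instructions, a zero test and a decrement, and enter $N$ only by a final idle instruction. A decrement at zero then blocks the run. We obtain a fixed machine for which
\[
H=\{c\in\mathbb N\mid(1,c,0)\text{ halts}\}
\]
is $\Sigma^0_1$-complete.

Put $B=10^4N$ and $\beta=B^2$, and let $M$ and $Z_c$ be as in Lemma~\ref{lem:counter}. Assign to each instruction the positive rational
\[
\gamma(m,a,b,m')=100m+10b+a-100m'/\beta .
\]
Let $\Gamma$ consist of these numbers and $0$, and put $\kappa=\frac{\beta}{\beta-1}\max\Gamma$. Note that $\kappa\le200N$.

Let $K$ be the least set that contains $0$ and $\kappa$ and is closed under $k\mapsto\gamma+k/\beta$ for all $\gamma\in\Gamma$. Then $K\subseteq[0,\kappa]$, and every $k\in K$ can be written as $\gamma+k_1/\beta$ with $\gamma\in\Gamma$ and $k_1\in K$. The set $K/\kappa$ is realizable, by Lemma~\ref{lem:real}(3) with $\lambda=1/\beta$ and $F=\Gamma/\max\Gamma$.

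Define
\[
\Phi_m(z,z',k,h)=z+10z'+100m-k-100Nh .
\]
For an instruction $(m,a,b,m')$ with number $\gamma$, direct substitution gives
\begin{equation}\label{eq:step}
\Phi_m\Bigl(a+\frac{z_1}\beta,\ b+\frac{z_1'}\beta,\ \gamma+\frac{k_1}\beta,\ \frac{h_1}\beta\Bigr)
=\frac1\beta\,\Phi_{m'}(z_1,z'_1,k_1,h_1).
\end{equation}

\begin{lem}\label{lem:machine}
A number $c\in\mathbb N$ belongs to $H$ iff there are $x,x'\in M$, $k\in K$ and $h\in E_{1/\beta}$ such that
\begin{equation}\label{eq:system}
\bigl|\Phi_1(B^{c+1}x,\ Bx',\ k,\ h)\bigr|<h/2 .
\end{equation}
\end{lem}
\begin{proof}
A \emph{witness} for a configuration $(m,c,d)$ is a tuple in $Z_c\times Z_d\times K\times E_{1/\beta}$ with $|\Phi_m(z,z',k,h)|<h/2$. We show that a configuration halts iff it has a witness.

A configuration with control state $N$ has the witness $(0,0,0,1)$. By Lemma~\ref{lem:counter}(1) and~\eqref{eq:step}, a witness for a successor configuration yields a witness for the configuration itself. So every halting configuration has a witness, and in this witness $z,z'<6$.

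Conversely, a witness has $h>0$, say $h=\beta^{-n}$. We use induction on $n$. If $n=0$, then
\[
100(N-m)<z+10z'-k+\tfrac12\le66.5,
\]
so $m=N$.

Let $n\ge1$, and write $k=\gamma+k_1/\beta$. Put $g=0$ if $\gamma=0$, and put $g=100\tilde m+10b+a$ if $\gamma$ is the number of an instruction $(\tilde m,a,b,m')$. By Lemma~\ref{lem:counter}(2), $z$ and $z'$ are within $6/B$ of integers $i,j\in\{0,\dots,6\}$, respectively. We have $|\gamma-g|\le100N/\beta$, $k_1\le200N$ and $h\le1/\beta$. Therefore
\[
|100m+10j+i-g|\le\frac{66}B+\frac{400N+1}{\beta}<1 .
\]
The left side is an integer, so it is zero. Since $m\ge1$, the number $\gamma$ is not $0$, and comparing decimal digits gives $\tilde m=m$, $b=j$ and $a=i$.

In particular $i,j\in\{2,\dots,5\}$. By Lemma~\ref{lem:counter}(2), $a$ is enabled at $c$ and $z=a+z_1/\beta$ with $z_1\in Z_{c+\Delta_a}$. Likewise $b$ is enabled at $d$ and $z'=b+z'_1/\beta$ with $z'_1\in Z_{d+\Delta_b}$. So the instruction can be executed. By~\eqref{eq:step}, $(z_1,z'_1,k_1,\beta h)$ is a witness for the resulting configuration, which halts by the induction hypothesis.

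It remains to compare witnesses for $(1,c,0)$ with solutions of~\eqref{eq:system}. A witness with $z,z'<6$ has $z\in B^{c+1}M$ and $z'\in BM$, so it gives a solution. In a solution, both $B^{c+1}x$ and $Bx'$ are less than $300N+1<B-6$. By Lemma~\ref{lem:counter}(3) they are less than $6$, so they belong to $Z_c$ and $Z_0$ and give a witness.
\end{proof}

\subsection{Testing two inequalities with three transitions}

\begin{lem}\label{lem:test}
Let $M_1,\dots,M_n$ be realizable sets, given by plain PAs, and let $\ell_1,\ell_2$ be rational affine functions on $\mathbb{R}^n$. One can compute PAs $\PA$ and $\PA'$, with the degrees stated in Theorem~\ref{thm:main}(1), in which only the values of the non-zero probabilities depend on $\ell_1$ and $\ell_2$, and which have the following property. If the system
\[
\ell_1(x)>0,\qquad\ell_2(x)>0
\]
has no solution in $\prod_iM_i$, the conclusion of Theorem~\ref{thm:main}(2) holds. If it has one, the conclusion of Theorem~\ref{thm:main}(3) holds.
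\end{lem}
\begin{proof}
\emph{Construction.} Take a plain PA with pairwise distinct states $u_1,\dots,u_n,w,o_0,o_1$, called \emph{ports}, such that
\[
V_{u_i}=1-M_i,\qquad V_w=\{0,\tfrac13,1\},\qquad V_{o_0}=V_{o_1}=\{0,1\}.
\]
We call the states of this PA \emph{old}. After substituting $1-x_i$ for $x_i$, we may assume that the variable $x_i$ ranges over $V_{u_i}$. Write $\ell_j(x)=\alpha_{j0}+\sum_{i\ge1}\alpha_{ji}x_i$, and put $G=1+\max_j\sum_{i\ge0}|\alpha_{ji}|$.

For a vector $\xi=(x_1,\dots,x_n,y,v_0,v_1)$ indexed by the ports, define the linear forms
\[
f_0(\xi)=v_1-v_0,\qquad
f_j(\xi)=\alpha_{j0}(v_1-v_0)+\sum_{i\ge1}\alpha_{ji}(x_i-v_0)+(-1)^jG\,(3y-v_1-2v_0)\quad(j=1,2).
\]
The coefficients of each form sum to zero. Let $\mu$ be the uniform distribution on the ports. For a sufficiently small rational $\varepsilon>0$, the equations $\mu_j(\xi)=\mu(\xi)-\varepsilon f_j(\xi)$ therefore define distributions $\mu_0,\mu_1,\mu_2$ that are positive on every port.

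The PA $\PA$ has two more states $s$ and $r$, both labeled by a fresh proposition $\mathit{new}$. The transitions of $s$ are $\mu_0,\mu_1,\mu_2$, and those of $r$ are $\mu,\mu_1,\mu_2$.

In $\PA'$ the state $s$ is replaced by three states $s_0,s_1,s_2$, all labeled $\mathit{new}$. Each $s_j$ has one of the three transitions of $s$, together with a Dirac transition to $s_{j+1\bmod3}$. The state $r$ is replaced in the same way. The distinguished states of $\PA'$ are $s_0$ and $r_0$.

\emph{The test.} Below, $T_s$ and $T_r$ refer to $\PA$. We have
\[
T_s(\xi)=\mu(\xi)+\varepsilon\max(v_0-v_1,\,-f_1(\xi),\,-f_2(\xi)),\qquad
T_r(\xi)=\mu(\xi)+\varepsilon\max(0,\,-f_1(\xi),\,-f_2(\xi)).
\]
Let each coordinate of $\xi$ lie in the value set of its port. There are three cases.
\begin{itemize}
\item If $v_0=v_1$, then $T_s(\xi)=T_r(\xi)$.
\item If the integer $3y-v_1-2v_0$ is not zero, then one of $-f_1(\xi)$ and $-f_2(\xi)$ is at least $G-(G-1)=1$. Again $T_s(\xi)=T_r(\xi)$.
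\item Otherwise $v_0\ne v_1$ and $3y=v_1+2v_0$. As $3y\ne2$, we get $v_0=0$, $v_1=1$ and $y=\frac13$. Then $f_j(\xi)=\ell_j(x)$ for $j=1,2$. So $T_s(\xi)<T_r(\xi)$ if $x$ solves the system, and $T_s(\xi)=T_r(\xi)$ if it does not.
\end{itemize}

\emph{No solution.} In this case $T_s(\xi)=T_r(\xi)$ for all such $\xi$. In either PA, let $\R$ merge all states labeled $\mathit{new}$ and no others. Assign the set $[0,1]$ to the merged class, and the set $V_t$ to each old state $t$. In $\PA$ this is a value bisimulation, by Corollary~\ref{cor:least} and because no transition enters the merged class. Theorem~\ref{thm:strong} gives $s\sim_{\PS}r$.

In $\PA'_\R$, the absorbing old states move to $\bot$, and the other old states keep their transitions because the old PA is plain. Each $s_j$ has the three transitions of $s$ and the transition $\D_\bot$, and similarly for each $r_j$. Assign $\{0,1\}$ to $\bot$. At all six new states the one-step value is $\max(x_\bot,T_s(\xi))=\max(x_\bot,T_r(\xi))$. So $\R$ is a weak value bisimulation, and Theorem~\ref{thm:weak} gives $s_0\sim_{\PSX}r_0$.

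\emph{A solution exists.} Choose $\xi$ with $T_s(\xi)<T_r(\xi)$. For each port $u$, choose a bounded event $A_u$ with $\val_u(A_u)=\xi_u$. In a plain PA, a state is immediately repeated only if it is absorbing, and then it is repeated surely. So, for paths from $u$, the event $A_u$ agrees up to a null set with a finite union of cones $t_0\cdots t_k$ in which $t_0=u$ and neighbors differ. Each such cone is expressed by the formula $\chi(t_0\cdots t_k)$ of~\eqref{eq:chi}, with $\varphi_{t}=\mathit{at}_t$.

Let $\psi_0$ be the disjunction of these formulas over all ports, and let $\psi=\mathit{new}\U\psi_0$. Almost surely, a path from a new state satisfies $\psi$ iff it reaches a port and its suffix from the first port $u$ lies in $A_u$. Hence, in both PAs, the value of $\psi$ is $T_s(\xi)$ at the first distinguished state and $T_r(\xi)$ at the second. Take $q=T_s(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
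Condition~\eqref{eq:system} is the conjunction of the two strict affine inequalities $h/2-\Phi_1>0$ and $h/2+\Phi_1>0$. The variables $x$, $x'$, $k/\kappa$ and $h$ range over the realizable sets $M$, $M$, $K/\kappa$ and $E_{1/\beta}$. These sets do not depend on $c$, which enters only through the coefficient $B^{c+1}$. The theorem follows from Lemmas~\ref{lem:machine} and~\ref{lem:test}.
\end{proof}

\subsection{Taxonomy}

\begin{cor}\label{cor:dichotomy}
On finite rational PAs of bounded degree, the two equivalence problems have the following complexity.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & degree $1$ & degree $2$ & degree $\ge3$\\ \hline
$\sim_{\PS}$ & polynomial time & polynomial time & $\Pi^0_1$-complete\\ \hline
$\sim_{\PSX}$ & polynomial time & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\ \hline
\end{tabular}
\end{center}
In each undecidable case, hardness holds for a fixed number of states.
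\end{cor}
\begin{proof}
Hardness is Theorem~\ref{thm:main}. For membership in $\Pi^0_1$, note that on a given PA each bound $q$ in a formula is compared with only finitely many rational numbers, by (F1). So it can be replaced by a rational bound without changing the satisfaction sets. Inequivalence is then semi-decided by model checking all formulas with rational bounds.

The polynomial entries of the first row follow from Theorem~\ref{thm:complete}(1), because $\BSP$ is computable in polynomial time~\cite{CS02}.

The remaining entry is the known case of Markov chains~\cite{BH97,BKHW05}, and it also follows from Theorem~\ref{thm:weak}. Start from the partition by labels. Repeatedly split the classes according to the exit distribution on classes and $\bot$, which is found by solving linear equations. By~\eqref{eq:chi}, every class that arises is definable in $\PSX$. The final partition is a weak value bisimulation.
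\end{proof}

The \emph{safe} fragments of~\cite[Section~6]{SZGN} allow negation only on atomic propositions and allow only the operator $\mathcal{P}_{\le q}$. In the induced preorder, $r$ is below $s$ if every safe formula that holds at $s$ also holds at $r$.

\begin{cor}\label{cor:depth}\hfill
\begin{enumerate}
\item The least $i$ with ${\sim_i}={\sim_{\PS}}$ is not bounded by any computable function of the PA. It is not bounded by any function of the number of states either.
\item The preorders induced by safe $\PS$ and by safe $\PSX$ are $\Pi^0_1$-complete.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The relation $\sim_i$ is computable from $i$ and the PA. Start from the partition by labels, and repeatedly split classes according to the values of the finitely many events of depth $i$ over the current partition. Every class that arises is definable in $\PSM_i$. The final partition is respected by all formulas of $\PSM_i$, by structural induction.

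A computable bound on the least $i$ would therefore decide $H$. The PAs $\PA_c$ all have the same states, so a bound in the number of states would be a constant on this family, and would decide $H$ as well.

(2) The formula of Theorem~\ref{thm:main}(3) is safe and does not contain $\X$, and equivalent states are related by the preorder. This gives hardness. Membership is shown as in Corollary~\ref{cor:dichotomy}.
\end{proof}

\section{Countable states}\label{sec:countable}

Definition~\ref{def:value} makes sense for countable $S$, where each state still has finitely many transitions. Optimal schedulers for unbounded formulas may now fail to exist, so for such formulas we restrict the bounds.

\begin{thm}
On a countable PA, $\BSV$ coincides with $\sim_{\PSM}$. It also coincides with equivalence under all $\PS$ formulas whose bounds have the form $\le q$ or $\ge q$.
\end{thm}
\begin{proof}
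The law of the first $n$ steps depends continuously on the scheduler pointwise, and hence in total variation by Scheff\'e's lemma. So the proof of Lemma~\ref{lem:sound} remains valid, and the values of bounded events are attained. Non-strict bounds depend only on values. The induction of Theorem~\ref{thm:strong} thus shows that $\BSV$ preserves both logics.

Conversely, let $\R$ be equivalence in their common fragment. Let $s\mathrel\R r$, let $A$ be an $\R$-event of depth $n$, and let $\varepsilon>0$. Since each state has finitely many transitions, induction on $n$ gives a finite set $F\subseteq S$ with the following property: from $s$ and from $r$, under every scheduler, the positions $0,\dots,n$ lie in $F$ with probability at least $1-\varepsilon$. The classes are definable relative to $F$, so some path formula of the fragment agrees with $A$ on these paths. Hence $|\val_s(A)-\val_r(A)|\le2\varepsilon$, and the two values are equal.

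The proof of Lemma~\ref{lem:converse} now applies to all vectors $x\in\prod_DW_D$ with finitely many non-zero entries. These vectors are dense in $\prod_D\overline{W_D}$, and $T_s$ is continuous for the product topology. So $\R$ is a value bisimulation with the sets $\overline{W_D}$.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is~\cite{SZGN}, which introduced the chain $(\sim_i)$, identified its limit with $\PS$ equivalence, and proposed the search for decision algorithms. Choosing the test before the matching transition is central there, and the idea goes back to the a priori relations of de Alfaro, Majumdar, Raman and Stoelinga~\cite{dAMRS08}. The latter use all valuations and obtain probabilistic bisimilarity on Markov decision processes. The $1$-depth bisimulation of~\cite{SZGN} uses only Boolean valuations, and Bernardo, De Nicola and Loreti~\cite{BDL15} also compare transitions on one group of classes at a time. Definition~\ref{def:value} lies between these two choices. Its new ingredient is the family $(W_C)$ with its closure condition.

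Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP10} proved weak bisimulation sound and complete for $\PS$ in the alternating model. We took from them the idea of treating maximal probabilities as capacities over a compact space, which underlies Lemma~\ref{lem:sound}. Song, Zhang and Godskesen~\cite{SZG12} showed that, in continuous time, strong bisimulation is complete for the analogue of $\PS$. Theorem~\ref{thm:complete}(2) can be seen as a discrete-time counterpart, with the absence of atoms in place of continuous delays.

Fijalkow, Kiefer and Shirmohammadi~\cite{FKS} proved trace refinement of labeled Markov decision processes undecidable, by a reduction from the universality problem for Rabin's probabilistic automata. That problem compares entire trace distributions, and the trace need not reveal the state. Here only optimal probabilities of single properties are compared, and in $\PA_c$ every state other than $s$ and $r$ is identified by its label.

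Undecidability is also known for properties of self-affine sets in the plane~\cite{JK14}, and for the first-order theory of real addition with Cantor sets in two independent bases~\cite{BH17}. Lemma~\ref{lem:machine} uses a single base and only two strict inequalities. Checking the two counters of a machine separately against a common word is the classical way to prove that intersection emptiness for one-counter languages is undecidable. The step specific to PAs is Lemma~\ref{lem:counter}, which obtains an exact counter from a choice between two distributions.

\section{Conclusion and future work}\label{sec:conc}

Both $\PS$ equivalence and its next-free variant are bisimilarities with a one-step transfer condition, once the admissible values are made part of the relation. These values are rich enough to encode computations. As a result, the coarsest quotient that preserves $\PS$ can be computed in polynomial time up to degree two, and cannot be computed from degree three on. For $\PSX$ the boundary lies one degree lower.

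Two questions are not settled here. We do not know whether value bisimilarity preserves strict bounds on unbounded formulas in countable PAs. It would also be useful to find finitely representable families $(W_C)$, such as finite unions of intervals, that merge many more states than $\BSP$ in practical models. By Theorem~\ref{thm:strong}, every such family certifies a sound quotient.

\end{document}
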